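\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title[Maxwell-Dirac equations with normalized data]{The Maxwell-Dirac equations with normalized data:\\ well-posedness up to a logarithm}
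\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for the Maxwell-Dirac equations in (3+1)-Minkowski space at the level of the $L^2$-norm, which is conserved and scale invariant. We prove local well-posedness for data whose regularity exceeds the critical one only by a power of a logarithm. When the retarded interaction is weakened by a logarithm, in a Poincar\'e invariant way, we prove that every $L^2$-normalized spinor has a unique global evolution, for any value of the coupling.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Dirac field $\psi$, with values in $\C^4$, mass $m\ge0$ and charge $e$, coupled to the electromagnetic potential $A=(A^0,\A)$ that it generates, has the Lagrangian ($\hbar=c=1$)
\[
\mathcal L=\bar\psi\,(i\gamma^\mu\partial_\mu-e\gamma^\mu A_\mu-m)\psi-\frac1{16\pi}F_{\mu\nu}F^{\mu\nu}.
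\]
Put $\beta=\gamma^0$, $\alpha^k=\gamma^0\gamma^k$, and write $\hat a=a^0-\al\cdot\ba$ for a four-vector $a=(a^0,\ba)$. In the Lorenz gauge one obtains the Maxwell-Dirac equations
\begin{equation}\label{eq:MD}\tag{MD}
\begin{cases}
i\partial_t\psi=(-i\al\cdot\nabla+m\beta)\psi+e\hat A\psi,\\
\Box A=4\pi e\,J[\psi],\qquad \partial_\mu A^\mu=0,
\end{cases}
\qquad J[\psi]=\bigl(|\psi|^2,(\psi,\al\psi)\bigr).
\end{equation}

Solitary waves of \eqref{eq:MD} were constructed in \cite{EGS,Abenda,CS}, and Nolasco \cite{Nolasco} found one with $\|\psi\|_{L^2}=1$. To regard such a wave as an extended particle one needs an evolution for the normalized spinors that surround it. The energy is strongly indefinite, so it gives no bound. The only usable conserved quantity is the $L^2$-norm, and this norm is invariant under the scaling of the massless equations.

Local existence goes back to Gross \cite{Gross}. After \cite{Bournaveas,MN}, the best result known to us is that of D'Ancona, Foschi and Selberg \cite{DFS}: the problem is locally well-posed for $\psi\in H^s$ and electromagnetic fields in $H^{s-1/2}$, for every $s>0$. It is ill-posed for $s<0$ \cite{ST}. Global solutions are known for small decaying data \cite{Georgiev,FST,HIS}, and for large data in one and two space dimensions \cite{Chadam,DS}. Small critical data are treated in \cite{GO} in four or more space dimensions. In three dimensions global existence for general large data is open.

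We show that the conservation of charge falls short of this problem by at most a power of a logarithm, in two different senses.

Let $x=(t,\bx)$ and $x^2=t^2-|\bx|^2$. We use the retarded kernels
\[
G_0(x)=2\,\one_{t>0}\,\delta(x^2)=\frac{\delta(t-|\bx|)}{|\bx|},\qquad
G_\ell(x)=\frac2{\ell^2}\,\one_{t>0}\,\one_{[0,\ell^2]}(x^2)\quad(0<\ell\le1),
\]
and $G_\sigma=\int G_\ell\,d\sigma(\ell)$, where $\sigma$ is a probability measure on $[0,1]$. The data are a spinor $\psi_0$ and a pair $F=(E^\perp,B)$ of real divergence-free fields. Let $\ba$ be the divergence-free solution of $\Box\ba=0$ with $\curl\ba(0)=B$ and $\partial_t\ba(0)=-E^\perp$. We consider
\begin{equation}\label{eq:MDs}\tag{MD$_\sigma$}
\begin{cases}
i\partial_t\psi=(-i\al\cdot\nabla+m\beta)\psi+e\hat A\psi,\qquad\psi(0)=\psi_0,\\
A=(0,\ba)+e\,G_\sigma*J,
\end{cases}
\end{equation}
where $J=J[\psi]$ for $t\ge0$ and $J=(|\psi_0|^2,0)$ for $t<0$. A \emph{solution} on $[0,T]$ is a function $\psi\in C([0,T];L^2)$ with $\hat A\psi\in L^1_{\rm loc}$, such that the Dirac equation and $\partial_\mu J^\mu=0$ hold as distributions. The Lorenz condition and the conservation of $\|\psi\|_{L^2}$ follow.

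For $\sigma=\delta_0$ this is exactly the Cauchy problem for \eqref{eq:MD}, with initial magnetic field $B$ and initial electric field $E^\perp-e\nabla(|\psi_0|^2*|\bx|^{-1})$. This is the general solution of the constraints.

Let $\delta_hf=f(\cdot+h)-f$, and let $P_j$, $j\ge0$, be the inhomogeneous dyadic frequency projections. We set
\begin{align*}
\|f\|_{\cH^\kappa}&=\|f\|_{L^2}+\sup_{0<|h|\le1}\log^\kappa(2/|h|)\,\|\delta_hf\|_{L^2},\\
\|F\|_{\cR^\kappa}&=\sum_{j\ge0}(1+j)^\kappa\,2^{-j/2}\|P_jF\|_{L^2}.
\end{align*}
Thus $H^s\subset\cH^\kappa$ and $H^{s-1/2}\subset\cR^\kappa$ for all $s>0$ and all $\kappa$. The uniqueness classes $Y\subset X\subset C_tL^2$ are defined in Section \ref{sec:prel}. Our first result concerns the true equations.

\begin{thm}\label{thm:local}
Let $\kappa\ge11$ and $R>0$. There is $\delta=\delta(R,\kappa,m,e)>0$ such that the following holds whenever $\|\psi_0\|_{\cH^\kappa}+\|F\|_{\cR^{\kappa+5}}\le R$.
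\begin{itemize}
\item[(i)] \eqref{eq:MD} has a unique solution $\psi\in Y([0,\delta])$. The spinor stays bounded in $\cH^\kappa$, and the transverse electromagnetic field stays bounded in $\cR^{\kappa+5}$.
\item[(ii)] The solutions for two such data satisfy
\[
\sup_{[0,\delta]}\|\psi-\psi'\|_{L^2}\le C\bigl(\|\psi_0-\psi_0'\|_{L^2}+\|F-F'\|_{\cR^5}\bigr).
\]
\item[(iii)] For every $\sigma$, \eqref{eq:MDs} has a unique solution $\psi^\sigma\in Y([0,\delta])$, and $\psi^\sigma\to\psi$ in $C([0,\delta];L^2)$ as $\sigma\rightharpoonup\delta_0$.
\end{itemize}
\end{thm}

These data include all those of \cite{DFS}, and they need not have any positive Sobolev regularity. In the second result the logarithm is moved from the data to the kernel, and the solutions become global.

\begin{thm}\label{thm:global}
Assume that
\begin{equation}\label{eq:log}
\int\log^7(2/\ell)\,d\sigma(\ell)<\infty .
\end{equation}
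Then for every $m$ and $e$, every $\psi_0\in L^2(\R^3,\C^4)$ and every $F\in\cR^5$, the system \eqref{eq:MDs} has a global solution. For each $T>0$ it is unique in $X([0,T])$, and the map $(\psi_0,F)\mapsto\psi\in C([0,T];L^2)$ is Lipschitz on bounded subsets of $L^2\times\cR^5$.
\end{thm}

Under \eqref{eq:log} we have $G_\sigma=2\,\one_{t>0}f(x^2)$ with $f$ nonincreasing on $(0,\infty)$. This is the Poincar\'e invariant form of electrodynamics proposed by Feynman \cite{Feynman} and McManus \cite{McManus}. For bounded $f$ the interaction is bounded and Theorem \ref{thm:global} is elementary. Condition \eqref{eq:log} allows $f(s)\sim s^{-1}\log^{-9}(1/s)$. The potential of a point charge at rest then behaves like
\[
\frac1{r\log^8(1/r)}\qquad\text{as }r\to0,
\]
which is more singular than any $r^{-1+\varepsilon}$. The statement is in the spirit of Tao's theorem on logarithmically modified Navier-Stokes equations \cite{Tao}, but no energy is available here.

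We do not prove global existence for \eqref{eq:MD} itself, even for small $e$, nor its local well-posedness in $L^2$. Remark \ref{rem:sharp} shows that our main estimate cannot hold without a logarithm. We have not tried to optimize the powers.

The main estimate is proved in physical space. A Dirac current is conserved and causal, so it is a superposition of world lines. It is therefore enough to control the interaction of a free Dirac wave with a single world line, which may accelerate arbitrarily. We do this by cutting the line into causal diamonds. Inside each diamond we use only the flux of charge, and by Huygens' principle different diamonds of one generation see orthogonal parts of the wave.

The quadrilinear null structure was discovered in \cite{DFS}, and inequality \eqref{eq:fierz} below is a pointwise form of it. Bilinear estimates for waves were proved by physical space methods in \cite{KRT}. The spaces of bounded quadratic variation come from \cite{KT,HHK}. In the static case, a reduction from general charges to point charges underlies the recent work \cite{AQ}.

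\section{Notation and preliminary results}\label{sec:prel}

We fix $T\ge1$ and put $S=[0,T]\times\R^3$. Constants in $\lesssim$ depend only on $T$ and $\kappa$. For $0<\ell\le1$ we set
\[
L_\ell=\log(2/\ell),\qquad\lambda_\ell(\delta)=\min\{\delta\ell^{-2},L_\ell^7\}.
\]
For four-vectors, $a\cdot b$ is the bilinear Minkowski product. We write $\cC=\{a:a^0\ge|\ba|\}$, and $a\le b$ means $b-a\in\cC$. Products of vectors in $\cC$ are nonnegative. For spinors let $J(u,v)=((u,v),(u,\al v))$, so that $J[u]=J(u,u)\in\cC$ and $(u,\hat av)=a\cdot J(u,v)$. If $a\in\cC$, then $0\le\hat a\le2a^0$, and hence
\begin{equation}\label{eq:CS}
|a\cdot J(u,v)|^2\le(a\cdot J[u])(a\cdot J[v]),\qquad|\hat au|^2\le2a^0\,(a\cdot J[u]).
\end{equation}

\begin{lem}
For $a,b,c,d\in\cC$ we have
\begin{equation}\label{eq:ptolemy}
(a\cdot b)(c\cdot d)\le2(a\cdot c)(b\cdot d)+2(a\cdot d)(b\cdot c).
\end{equation}
For $u_1,\dots,u_4\in\C^4$ and $p_{ik}=(J[u_i]\cdot J[u_k])^{1/2}$ we have
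\begin{equation}\label{eq:fierz}
|J(u_1,u_2)\cdot J(u_3,u_4)|\le2p_{13}p_{24}+2p_{14}p_{23}.
\end{equation}
\end{lem}

\begin{proof}
By multilinearity it suffices to prove \eqref{eq:ptolemy} for null vectors $(1,\omega)$. Since $(1,\omega)\cdot(1,\omega')=\frac12|\omega-\omega'|^2$, it follows by squaring Ptolemy's inequality.

Choose a unitary basis in which $\alpha^k={\rm diag}(\sigma_k,-\sigma_k)$, with the Pauli matrices $\sigma_k$, and write $u=(u_+,u_-)$. For $\xi,\eta\in\C^2$ put $j(\xi,\eta)=((\xi,\eta),(\xi,\sigma_k\eta))$ and $\tilde\xi=\sigma_2\bar\xi$. Then
\[
J(u,v)=j(u_+,v_+)+j(\tilde v_-,\tilde u_-).
\]
The completeness relation for the Pauli matrices gives
\[
j(\xi_1,\xi_2)\cdot j(\xi_3,\xi_4)=2\,\overline{\det(\xi_1,\xi_3)}\,\det(\xi_2,\xi_4).
\]
In particular $j(\xi,\xi)\cdot j(\eta,\eta)=2|\det(\xi,\eta)|^2$. Both $j(u_+,u_+)$ and $j(\tilde u_-,\tilde u_-)$ are $\le J[u]$. Expanding the left side of \eqref{eq:fierz}, we get two terms bounded by $p_{13}p_{24}$ and two bounded by $p_{14}p_{23}$.
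\end{proof}

\begin{rem}
A \emph{causal current} is a field $\cK\in C([0,T];L^1(\R^3))$ with values in $\cC$ and $\partial_\mu\cK^\mu=0$. Its charge $q=\int\cK^0d\bx$ is constant. If $\phi$ is Lipschitz and $0\le\phi\le1$, then $\int_S\cK^\mu\partial_\mu\phi\le q$. Take first $\phi=\one_{x\ge z}\min\{(x-z)^2/\ell^2,1\}$, and then a function of $n\cdot x$. This gives, for $z\in\R^4$, $n\in\cC$ and bounded integrable $h\ge0$,
\begin{equation}\label{eq:flux}
\int_SG_\ell(x-z)\,(x-z)\cdot\cK\,dx\le q,\qquad\int_Sh(n\cdot x)\,n\cdot\cK\,dx\le q\int_\R h .
\end{equation}
A \emph{world line} is a Lipschitz curve $z(\tau)=(\tau,\bz(\tau))$ with $|\dot\bz|\le1$. By the superposition principle for the continuity equation \cite[Theorem 8.2.1]{AGS}, there is a positive measure $\mu$ of mass $q$ on world lines such that, for every bounded Borel four-vector field $b$,
\begin{equation}\label{eq:superposition}
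\int_Sb\cdot\cK\,dx=\int d\mu(z)\int_0^Tb(z(\tau))\cdot\dot z(\tau)\,d\tau .
\end{equation}
\end{rem}

Let $U(t)=\exp(-t\al\cdot\nabla)$ be the free massless Dirac group. A \emph{free wave} is a function $U(t)f$ with $f\in L^2$. Its current is a causal current of charge $\|f\|_{L^2}^2$. The kernel of $U(t)$ is supported on the sphere $|\bx|=|t|$ (Huygens' principle).

For an interval $I\subset[0,T]$ and $u:I\to L^2$ we define
\begin{align*}
\|u\|_{V}&=\sup_t\|u(t)\|_{L^2}+\sup_{t_0<\dots<t_n}\Bigl(\sum_i\|U(-t_i)u(t_i)-U(-t_{i-1})u(t_{i-1})\|_{L^2}^2\Bigr)^{1/2},\\
\|u\|_{Y}&=\|u\|_V+\sup_{0<|h|\le1}\log^\kappa(2/|h|)\,\|\delta_hu\|_V .
\end{align*}
The space $V(I)$ consists of all $u$ with $\|u\|_V<\infty$. The spaces $X(I)$ and $Y(I)$ consist of the $u\in C(I;L^2)$ with finite $V$-norm and finite $Y$-norm, respectively. Extension by zero changes these norms by a bounded factor.

For $I=[t_0,t_1]$ and $g\in L^1(I;L^2)$ put
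\[
\cD g(t)=\int_{t_0}^tU(t-s)g(s)\,ds,\qquad\|g\|_{N(I)}=\sup_{\|v\|_{V(I)}\le1}\Bigl|\int_I\langle v,g\rangle_{L^2}\,dt\Bigr| .
\]
Testing with $v=\sum_i\one_{[s_{i-1},s_i)}U(t)f_i$, where $\sum\|f_i\|_{L^2}^2\le1$, gives
\[
\|\cD g\|_{V(I)}\lesssim\|g\|_{N(I)}\le\|g\|_{L^1(I;L^2)}.
\]
So $\cD$ maps the completion $N(I)$ into $X(I)$.

Let $t_i=iT2^{-n}$. A \emph{step wave of order $n$} is a function $\sum_i\one_{[t_i,t_{i+1})}U(t)f_i$. Its \emph{size} is $(\sum\|f_i\|_{L^2}^2)^{1/2}$.

\begin{lem}\label{lem:steps}
Let $u\in V([0,T])$ and $n_0\ge0$. Then $u=\sum_{n=0}^{n_0}u^n+r$, where $u^n$ is a step wave of order $n$ and size at most $\|u\|_V$, and $\|r\|_{L^2(S)}^2\le T2^{-n_0}\|u\|_V^2$.
\end{lem}

\begin{proof}
Let $w^n=U(t-t_i)u(t_i)$ on $[t_i,t_{i+1})$. Put $u^0=w^0$ and $u^n=w^n-w^{n-1}$. For $n\ge1$ the nonzero coefficients of $u^n$ are increments of $U(-t)u(t)$ over disjoint intervals. Moreover $\sum_i\|(u-w^n)(t_i+s)\|_{L^2}^2\le\|u\|_V^2$ for $0\le s<T2^{-n}$, and we integrate in $s$.
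\end{proof}

\begin{rem}
At a fixed time, $G_0(t)*g=t\int_{S^2}g(\cdot+t\omega)\,d\omega$. This operator has symbol $4\pi\sin(t|\xi|)/|\xi|$, and
\[
G_\ell(t)=\ell^{-2}\int_0^{\ell^2}G_0\bigl((t^2-s)_+^{1/2}\bigr)\,ds .
\]
Since $|t-(t^2-s)_+^{1/2}|\le\ell$, we get for $0\le t\le T$ and $1\le p\le\infty$
\begin{equation}\label{eq:kernel}
\begin{aligned}
\|(G_\ell(t)-G_0(t))*g\|_{L^2}&\lesssim\ell\|g\|_{L^2},\\
\|(G_\ell(t)-G_0(t))*g\|_{L^p}&\lesssim\ell\|g\|_{W^{1,p}}.
\end{aligned}
\end{equation}
By density, $G_\ell*g\to G_0*g$ in $L^1(S)$ as $\ell\to0$, for every $g\in L^1(S)$.

The charge at negative times produces the scalar potential $eW_\ell(t)*|\psi_0|^2$, where
\begin{equation}\label{eq:W}
0\le W_\ell(t,\bx)=\int_t^\infty G_\ell(s,\bx)\,ds\le\frac2{\max\{|\bx|,t,\ell\}}\qquad(0\le\ell\le1).
\end{equation}
\end{rem}

The free electromagnetic field is handled by the next lemma, which is proved in the Appendix.

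\begin{lem}\label{lem:radiation}
Let $\ba$ be a divergence-free solution of $\Box\ba=0$ whose spatial frequencies lie in the support of $P_j$. Put $b=2^{-j/2}\|\nabla_{t,\bx}\ba(0)\|_{L^2}$. Then
\[
\|\al\cdot\ba\,u\|_{N(I)}\lesssim b\,\min\{2^j|I|,(1+j)^4\}\,\|u\|_{V(I)} .
\]
\end{lem}

Summing over $j$, the wave $\ba$ with data $F$ satisfies
\begin{equation}\label{eq:rad}
\|\al\cdot\ba\,u\|_{N(I)}\lesssim\zeta(|I|)\,\|F\|_{\cR^5}\|u\|_{V(I)},\qquad
\zeta(\delta)=\sup_j\frac{\min\{2^j\delta,(1+j)^4\}}{(1+j)^5},
\end{equation}
and $\zeta(\delta)\to0$ as $\delta\to0$.

\section{Interaction with a causal current}

In this section currents are extended by zero outside $S$, and $L=L_\ell$. We begin with an estimate that uses only the flux of charge.

\begin{lem}\label{lem:chord}
Let $z$ be a world line on $[0,4T]$, and let $0\le a<p\le4T$. Let $\Omega$ be the set of $x\in S$ such that $z(p)-x$ is not in the interior of $\cC$. For every causal current $\cK$ of charge $q$,
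\[
\int_a^p\!\!\int_\Omega G_\ell(x-z(\tau))\,\dot z(\tau)\cdot\cK(x)\,dx\,d\tau\lesssim L^2q .
\]
\end{lem}

\begin{proof}
Put $c(\tau)=z(p)-z(\tau)\in\cC$. The function $c(\tau)^2$ is continuous, nonincreasing and at most $16T^2$. Let $\rho_k=2^k\ell$. We split $[a,p]$ into the $O(L)$ intervals
\[
I_1=\{c^2\le\rho_1^2\},\qquad I_k=\{\rho_k^2/4<c^2\le\rho_k^2\}\quad(k\ge2).
\]
It suffices to bound the contribution of each of them by $CLq$.

Fix $k$, and let $\rho=\rho_k$, $\tau_0=\inf I_k$ and $n=c(\tau_0)$. Then $n^2\le\rho^2$ and $\int_{I_k}\dot z\,d\tau\le n$. Write
\[
w=x-z(\tau),\qquad y=n\cdot(x-z(\tau_0)).
\]
On the support of the integrand we have $w\in\cC$. Since $0\le z(\tau)-z(\tau_0)\le n$,
\begin{equation}\label{eq:y}
0\le w\cdot n\le y\le w\cdot n+\rho^2,\qquad y\le8T^2 .
\end{equation}

For $x\in\Omega$, either $(w-c)^2\le0$ or $w\ge c$. In both cases $w\cdot c\ge c^2/2$. Hence $w\cdot n\ge\rho^2/8$ whenever $k\ge2$. So the region $w\cdot n<\rho^2/8$ occurs only for $k=1$. There $0\le y\le8\ell^2$, and by \eqref{eq:flux} its contribution is at most
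\[
2\ell^{-2}\int_S\one_{[0,8\ell^2]}(y)\,n\cdot\cK\,dx\le16q .
\]

In the region $w\cdot n\ge\rho^2/8$, \eqref{eq:y} gives $\ell^2/2\le y\le9\,w\cdot n$. By \eqref{eq:ptolemy},
\[
\dot z\cdot\cK\le\frac{16}{\rho^2}(\dot z\cdot n)(w\cdot\cK)+\frac{18}{y}(\dot z\cdot w)(n\cdot\cK).
\]
In the first term we integrate first in $x$, using \eqref{eq:flux}, and then in $\tau$, using $\int_{I_k}\dot z\cdot n\,d\tau\le\rho^2$. The result is at most $16q$.

In the second term we integrate first in $\tau$. As long as $w\in\cC$ we have $\frac d{d\tau}w^2=-2\dot z\cdot w\le0$, so $\int G_\ell(w)\,\dot z\cdot w\,d\tau\le1$. By \eqref{eq:flux} the result is at most $18q\int_{\ell^2/2}^{8T^2}dy/y\lesssim Lq$.
\end{proof}

For a field $\cK$ with values in $\cC$ and a spinor field $u$ we put
\[
\Phi_\ell(\cK,u)=\int_S\int_SG_\ell(x-y)\,\cK(y)\cdot J[u](x)\,dy\,dx .
\]
The integrand is nonnegative. The following is the main estimate.

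\begin{prop}\label{prop:free}
If $\cK$ is a causal current of charge $q$ and $u=U(t)f$, then
\[
\Phi_\ell(\cK,u)\lesssim L^3q\,\|f\|_{L^2}^2 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:superposition} it suffices to prove, for each world line $z$,
\begin{equation}\label{eq:oneline}
\int_0^T\!\!\int_SG_\ell(x-z(\tau))\,\dot z(\tau)\cdot J[u](x)\,dx\,d\tau\lesssim L^3\|f\|_{L^2}^2 .
\end{equation}
Extend $\bz$ by a constant on $[T,4T]$. If $x\in S$ and $x\ge z(\tau)$, then $x\le z(4T)$. So $\tau_+(x)=\min\{s:x\le z(s)\}$ is defined, and $\tau\le t\le\tau_+(x)$.

The pairs $(\tau,x)$ with $\tau_+(x)-\tau\le\ell^2$ have $0\le t-\tau\le\ell^2$. Since $G_\ell\le2\ell^{-2}$, they contribute at most $4T\|f\|_{L^2}^2$.

To every other pair we assign a smallest closed dyadic subinterval $I=[a,b]$ of $[0,4T]$ containing $\tau$ and $\tau_+(x)$. Its length exceeds $\ell^2$, so only $O(L)$ generations occur. If $p$ is its midpoint, then $a\le\tau\le p\le\tau_+(x)\le b$. Hence $x$ belongs to the set $\Omega$ of Lemma \ref{lem:chord}, and to the diamond
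\[
D_I=\{x:z(a)\le x\le z(b)\}.
\]

The balls $B_s=\{\by:|\by-\bz(s)|\le s\}$ increase with $s$. If $x$ is in the interior of $D_I$, the triangle inequality shows that the sphere $|\by-\bx|=t$ lies in the interior of the shell $\Sigma_I=B_b\setminus B_a$. By Huygens' principle,
\[
u=U(t)(\one_{\Sigma_I}f)\qquad\text{a.e. in }D_I .
\]
We apply Lemma \ref{lem:chord} to the current of this free wave. The pairs assigned to $I$ then contribute at most $CL^2\|\one_{\Sigma_I}f\|_{L^2}^2$. The shells of one generation are disjoint, so each generation contributes at most $CL^2\|f\|_{L^2}^2$. This proves \eqref{eq:oneline}.
\end{proof}

\begin{rem}\label{rem:sharp}
At least one factor $L$ is necessary. Let $\ell$ be small, let $\cK$ be a static unit charge in the ball $|\bx|\le\ell$, and let $u(T/2)$ be supported in the same ball. For $t\ge T/2$ the potential is at least $c/(t-T/2+\ell)$ on the support of $u(t)$. Hence $\Phi_\ell(\cK,u)\gtrsim L\|f\|_{L^2}^2$.
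\end{rem}

Next we pass from free waves to $V$. We define
\[
\cN_\ell(u_1,u_2,u_3)=\bigl(G_\ell*J(u_1,u_2)\bigr)^{\widehat{}}\;u_3 .
\]
For $\ell>0$ the potential in this formula is bounded.

\begin{prop}\label{prop:V}
Let $I\subset[0,T]$ and $0<\ell\le1$.
\begin{itemize}
\item[(i)] If $0\le\cK'\le\cK$, where $\cK$ is a causal current of charge $q$, then
\[
\|(G_\ell*\cK')^{\widehat{}}\;u\|_{N(I)}\lesssim\lambda_\ell(|I|)\,q\,\|u\|_{V(I)} .
\]
\item[(ii)] For $u_1,u_2,u_3\in V([0,T])$,
\[
\|\cN_\ell(u_1,u_2,u_3)\|_{N(I)}\lesssim\lambda_\ell(|I|)\,\|u_1\|_V\|u_2\|_V\|u_3\|_V .
\]
\end{itemize}
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:PhiV}
\begin{aligned}
\Phi_\ell(\cK,\one_Iu)&\lesssim\lambda_\ell(|I|)\,q\,\|u\|_V^2,\\
\Phi_\ell(J[v],\one_Iu)&\lesssim\lambda_\ell(|I|)\,\|u\|_V^2\|v\|_V^2 .
\end{aligned}
\end{equation}
Since $G_\ell\le2\ell^{-2}$, we have the crude bound
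\begin{equation}\label{eq:crude}
\Phi_\ell(J[v],u)\le4\ell^{-2}\|u\|_{L^2(S)}^2\|v\|_{L^2(S)}^2 .
\end{equation}
It gives the second inequality of \eqref{eq:PhiV} with $|I|\ell^{-2}$ in place of $\lambda_\ell$.

Now let $u,v$ be step waves of size at most one. The integrand is nonnegative, so we may remove the time cut-offs from each piece. Proposition \ref{prop:free} then gives $\Phi_\ell(J[v],u)\lesssim L^3$.

The quantity $\Phi_\ell(J[v],u)^{1/2}$ is a seminorm in each of $u$ and $v$. For general $u,v$ with $V$-norm at most one, apply Lemma \ref{lem:steps} with $2^{-n_0}\le\ell^2$ and $n_0\lesssim L$. The $O(L^2)$ pairs of step waves contribute $O(L^{7/2})$ to the seminorm. The terms containing a remainder contribute $O(1)$, by \eqref{eq:crude}. This proves the second inequality. The first is proved in the same way, decomposing only $u$.

Assertion (i) follows from \eqref{eq:PhiV}, \eqref{eq:CS} and the Cauchy-Schwarz inequality. For (ii), let $v$ be a test function. By \eqref{eq:fierz} and the Cauchy-Schwarz inequality, $|\int_I\langle v,\cN_\ell(u_1,u_2,u_3)\rangle\,dt|$ is at most
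\[
2\,\Phi_\ell(J[u_1],\one_Iv)^{1/2}\,\Phi_\ell(J[u_2],\one_Iu_3)^{1/2}
+2\,\Phi_\ell(J[u_2],\one_Iv)^{1/2}\,\Phi_\ell(J[u_1],\one_Iu_3)^{1/2},
\]
and \eqref{eq:PhiV} applies.
\end{proof}

To reach the kernel $G_0$ we use a logarithmic amount of regularity. For $\kappa\ge11$ put
\[
\eta(\delta)=\delta+\sum_{j\ge1}j^{-\kappa}\lambda_{2^{-j}}(\delta).
\]
By dominated convergence, $\eta(\delta)\to0$ as $\delta\to0$.

\begin{prop}\label{prop:limit}
Let $\{a,b,c\}=\{1,2,3\}$, and assume that $\|u_a\|_V$, $\|u_b\|_Y$, $\|u_c\|_Y$ are finite. As $\ell\to0$, $\cN_\ell(u_1,u_2,u_3)$ converges in $N(I)$, uniformly for bounded values of these norms. Denoting the limit by $\cN_0$, we have for all $\ell\in[0,1]$
\begin{equation}\label{eq:NY}
\|\cN_\ell(u_1,u_2,u_3)\|_{N(I)}\lesssim\eta(|I|)\,\|u_a\|_V\|u_b\|_Y\|u_c\|_Y .
\end{equation}
Moreover,
\begin{equation}\label{eq:static}
\int_I\|W_\ell(t)*(f_1,f_2)\|_{L^\infty}\,dt\lesssim\eta(|I|)\,\|f_1\|_{L^2}\|f_2\|_{\cH^\kappa},
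\end{equation}
and $W_\ell*(f_1,f_2)\to W_0*(f_1,f_2)$ in $L^1(I;L^\infty)$ as $\ell\to0$.
\end{prop}

\begin{proof}
Normalize the three norms to one. Let $j\ge1$ and $\ell,\ell'\in[2^{-j},2^{-j+1}]$. Let $M_j$ be a standard spatial mollifier of radius $2^{-j/10}$. For $u=u_b,u_c$ we have
\begin{equation}\label{eq:moll}
\|u-M_ju\|_V\lesssim j^{-\kappa},\qquad\|M_ju\|_V\le1,\qquad\|M_ju\|_{L^\infty_tW^{1,\infty}}\lesssim2^{j/4}.
\end{equation}
Split $u_b$ and $u_c$ accordingly in $\cN_\ell-\cN_{\ell'}$. In the terms containing a factor $u-M_ju$ we estimate $\cN_\ell$ and $\cN_{\ell'}$ separately, by Proposition \ref{prop:V}(ii).

In the remaining term two factors are smooth. If they are the first two, the current is in $W^{1,\infty}$ and we use the second bound of \eqref{eq:kernel}, with $p=\infty$. Otherwise the current is in $L^2$ and the third factor is bounded, and we use the first bound of \eqref{eq:kernel}. In both cases the term is $O(2^{-j}2^{j/2})$ in $L^\infty_tL^2$. Therefore
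\[
\|(\cN_\ell-\cN_{\ell'})(u_1,u_2,u_3)\|_{N(I)}\lesssim j^{-\kappa}\lambda_{2^{-j}}(|I|)+2^{-j/2}|I| .
\]
Summing over $j$, starting from $\cN_1$, gives the convergence and \eqref{eq:NY}.

Mollifying at scale $2^{-j/2}$ shows that the $L^2$-norm of $f_2$ on any ball of radius $2^{-j+1}$ is $\lesssim j^{-\kappa}\|f_2\|_{\cH^\kappa}$. By \eqref{eq:W},
\[
\|W_\ell(t)*(f_1,f_2)\|_{L^\infty}\lesssim\Bigl(1+\sum_{j\ge1}j^{-\kappa}\min\{2^j,t^{-1}\}\Bigr)\|f_1\|_{L^2}\|f_2\|_{\cH^\kappa}.
\]
Since $\int_I\min\{2^j,t^{-1}\}\,dt\lesssim\lambda_{2^{-j}}(|I|)$, we obtain \eqref{eq:static}.

For fixed $t>0$, the difference $W_\ell(t)-W_0(t)$ is bounded by $2/t$. It tends to zero uniformly outside the annulus $t-\ell\le|\bx|\le t$, whose measure tends to zero. As $(f_1,f_2)\in L^1$, the convolutions converge in $L^\infty$ for each $t>0$. Dominated convergence in $t$ concludes the proof.
\end{proof}

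\section{Proof of Theorems \ref{thm:local} and \ref{thm:global}}

Put $\cN_\sigma=\int\cN_\ell\,d\sigma$ and $W_\sigma=\int W_\ell\,d\sigma$. We shall solve the integral equation $\psi=\cT(\psi)$, where
\[
\cT(u)=U(t)\psi_0-i\cD\Bigl(m\beta u-e\,\al\cdot\ba\,u+e^2(W_\sigma*|\psi_0|^2)u+e^2\cN_\sigma(u,u,u)\Bigr).
\]
Under \eqref{eq:log} we use the function $\lambda_\sigma(\delta)=\int\lambda_\ell(\delta)\,d\sigma(\ell)$. It is finite and tends to zero as $\delta\to0$. By Proposition \ref{prop:V}(ii) and \eqref{eq:W},
\begin{equation}\label{eq:soft}
\begin{aligned}
\|\cN_\sigma(u_1,u_2,u_3)\|_{N(I)}&\lesssim\lambda_\sigma(|I|)\,\|u_1\|_V\|u_2\|_V\|u_3\|_V,\\
\int_I\|W_\sigma(t)\|_{L^\infty}\,dt&\lesssim\lambda_\sigma(|I|).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:equiv}
Let $F\in\cR^5$. Assume either that \eqref{eq:log} holds and $\psi\in X([0,T_1])$, or that $\psi_0\in\cH^\kappa$ and $\psi\in Y([0,T_1])$. Then $\psi$ is a solution of \eqref{eq:MDs} if and only if $\psi=\cT(\psi)$.
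\end{lem}

\begin{proof}
We define an approximation $A_n$ of $A$. In the part $G_\sigma*(\one_{t\ge0}J)$ replace $G_\ell$ by $G_{\max\{\ell,1/n\}}$, and call the result $Z_n$. In $\ba$ keep only the dyadic pieces with $j\le n$. Then $A_n$ is real and belongs to $L^1_tL^\infty$.

By Lemma \ref{lem:radiation}, together with Proposition \ref{prop:V}(ii) or \ref{prop:limit}, the operators $u\mapsto\hat A_nu$ converge in norm from $V(I)$ to $N(I)$. Their norms tend to zero with $|I|$, uniformly in $n$.

We show that $\hat A_n\psi\to\hat A\psi$ in $L^1_{\rm loc}$. This is clear for the radiation part, which converges in $L^\infty_tL^2$. The potentials $Z_n$ take values in $\cC$, and they converge to $G_\sigma*(\one_{t\ge0}J)$ in $L^1([0,T_1]\times\R^3)$. The integrals $\int Z_n\cdot J[\psi]=\int(\psi,\hat Z_n\psi)$ are bounded, by the operator bounds just mentioned. So \eqref{eq:CS} gives, for every measurable set $E$,
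\[
\int_E|\hat Z_n\psi|\le C\Bigl(\int_EZ_n^0\Bigr)^{1/2}.
\]
Vitali's theorem yields the convergence. Thus $\hat A\psi\in L^1_{\rm loc}$, and the Dirac equation with $\psi(0)=\psi_0$ is equivalent to $\psi=\cT(\psi)$.

It remains to see that a fixed point has a conserved current. On a sufficiently short interval $[t_0,t_1]$, let $\psi_n$ solve the linear Dirac equation with potential $A_n$ and $\psi_n(t_0)=\psi(t_0)$. The potential is real and lies in $L^1_tL^\infty$, so $\partial_\mu J^\mu[\psi_n]=0$. The operators $\cD(m\beta+e\hat A_n)$ have norm at most $1/2$ on $X([t_0,t_1])$, and they converge in norm. Hence $\psi_n\to\psi$ in $X$, and $\partial_\mu J^\mu[\psi]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $T=1$, $I=[0,\delta]$ and an arbitrary $\sigma$. Let $\mathcal B$ be the ball of radius $2R$ in $Y(I)$. It is complete for the distance induced by the $V$-norm.

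Let $\cT$ and $\cT'$ correspond to two data of norm at most $R$, and let $u,u'\in\mathcal B$. In each difference of multilinear terms we measure the difference in $V$ or $L^2$, and the other factors in $Y$ or $\cH^\kappa$. By \eqref{eq:rad}, \eqref{eq:NY} and \eqref{eq:static},
\begin{equation}\label{eq:diff}
\begin{split}
\|\cT(u)-\cT'(u')\|_V\le{}&\|\psi_0-\psi_0'\|_{L^2}\\
&+\varepsilon(\delta)\bigl(\|u-u'\|_V+\|\psi_0-\psi_0'\|_{L^2}+\|F-F'\|_{\cR^5}\bigr).
\end{split}
\end{equation}
Here $\varepsilon(\delta)\le C(R,\kappa,m,e)(\eta(\delta)+\zeta(\delta))$ does not depend on $\sigma$ and tends to zero with $\delta$.

We use \eqref{eq:diff} first with the primed quantities equal to zero, and then with the primed quantities equal to the translates by $h$ of the unprimed ones. Note that
\[
\|\delta_hF\|_{\cR^5}\lesssim\log^{-\kappa}(2/|h|)\,\|F\|_{\cR^{\kappa+5}} .
\]
We obtain $\|\cT(u)\|_Y\le R+C\varepsilon(\delta)R$. So for small $\delta$ the map $\cT$ is a contraction of $\mathcal B$. Lemma \ref{lem:equiv} gives existence, and \eqref{eq:diff} gives (ii).

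Suppose that two solutions in $Y$ with the same data agree on $[0,t_0]$. The same estimates on $I=[t_0,t_0+\delta']$ show that they agree on $I$, for some $\delta'>0$ depending only on their norms and on the data. This proves uniqueness.

Let $\psi$ be the solution for $\sigma=\delta_0$, and let $\cT_\sigma$ be the map associated with $\sigma$. By Proposition \ref{prop:limit}, $\cT_\sigma(\psi)\to\psi$ in $X$ as $\sigma\rightharpoonup\delta_0$. The contraction is uniform in $\sigma$, so (iii) follows.

It remains to bound the transverse field for $\sigma=\delta_0$. It is $(-\partial_t\A^\perp,\curl\A^\perp)$, where $\A^\perp$ is the divergence-free part of $\A$. The free part $\ba$ preserves the $\cR^{\kappa+5}$-norm. Let $F_1(t)$ be the remaining part. By the energy identity for the wave equation and duality,
\[
2^{-j/2}\|P_jF_1(t)\|_{L^2}\lesssim|e|\sup_{\ba'}\Bigl|\int_0^t\!\!\int\ba'\cdot(\psi,\al\psi)\,d\bx\,ds\Bigr|,
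\]
where $\ba'$ ranges over the waves of Lemma \ref{lem:radiation} with $b\le1$. For $j=0$ this is bounded, by that lemma.

For $j\ge1$ write $\psi=M_j\psi+(\psi-M_j\psi)$. The term with two factors $\psi-M_j\psi$ is $O(j^{4-2\kappa})$, by Lemma \ref{lem:radiation} and \eqref{eq:moll}. The other terms are $O(2^{-j/4})$, because $\|\ba'\|_{L^\infty_tL^2}\lesssim2^{-j/2}$ and $\|M_j\psi\|_{L^\infty}\lesssim2^{j/4}$. Since $\kappa\ge11$, the series $\sum_jj^{\kappa+5}(j^{4-2\kappa}+2^{-j/4})$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix $T\ge1$ and put $q=\|\psi_0\|_{L^2}^2$. Suppose that a solution $\psi\in X([0,t_0])$ has been constructed, with $0\le t_0<T$. Its current is conserved, so $\|\psi(t_0)\|_{L^2}^2=q$.

Extend $J[\psi]$ by $(|\psi(t_0)|^2,0)$ on $(t_0,T]$. We obtain a causal current of charge $q$ (its jump at $t_0$ is only in the spatial components, which affects neither \eqref{eq:flux} nor \eqref{eq:superposition}). It dominates $\cK'=\one_{[0,t_0]}J[\psi]$.

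On $I=[t_0,t_0+\delta]\cap[0,T]$ the integral equation reads
\[
u=U(t-t_0)\psi(t_0)-i\cD\bigl(\Pi u+e^2\cN_\sigma(\one_Iu,\one_Iu,u)\bigr),
\]
where
\[
\Pi=m\beta-e\,\al\cdot\ba+e^2\,W_\sigma*|\psi_0|^2+e^2(G_\sigma*\cK')^{\widehat{}}\;.
\]
By \eqref{eq:rad}, \eqref{eq:soft} and Proposition \ref{prop:V}(i),
\[
\|\Pi u\|_{N(I)}\lesssim\bigl(m\delta+|e|\,\zeta(\delta)\|F\|_{\cR^5}+e^2q\,\lambda_\sigma(\delta)\bigr)\|u\|_{V(I)} .
\]
The past of the solution enters this bound only through its charge. The cubic term is $\lesssim\lambda_\sigma(\delta)\|u\|_{V(I)}^3$ in $N(I)$, and it satisfies the corresponding Lipschitz bound.

Hence the equation has a solution in the ball of radius $2\sqrt q$ of $X(I)$, for some $\delta>0$ that depends only on $T$, $\sigma$, $m$, $e$, $q$ and $\|F\|_{\cR^5}$. In particular $\delta$ does not depend on $t_0$. By Lemma \ref{lem:equiv} we have extended the solution. After finitely many steps it is defined on $[0,T]$, and $\|\psi\|_{V([0,T])}$ is bounded in terms of the same quantities.

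Finally let $\psi,\psi'\in X([0,T])$ be two solutions, and let $I=[t_0,t_1]$. By \eqref{eq:rad} and \eqref{eq:soft},
\begin{align*}
\|\psi-\psi'\|_{V(I)}\le{}&\|(\psi-\psi')(t_0)\|_{L^2}\\
&+\varepsilon(|I|)\bigl(\|\psi-\psi'\|_{V([0,t_1])}+\|\psi_0-\psi_0'\|_{L^2}+\|F-F'\|_{\cR^5}\bigr).
\end{align*}
Here $\varepsilon(\delta)\to0$ as $\delta\to0$, uniformly for bounded data and bounded $V$-norms. The norm in $V([0,t_1])$ is bounded by a constant times the sum of the norms in $V([0,t_0])$ and $V(I)$. Induction over finitely many short intervals gives uniqueness and the Lipschitz estimate. Since $T$ is arbitrary, the solution is global.
\end{proof}

\section*{Appendix: proof of Lemma \ref{lem:radiation}}

Put $k=2^j$. The Bernstein and Sobolev inequalities give $\|\ba\|_{L^\infty}\lesssim kb$. This proves the bound with $2^j|I|$, and the whole lemma for $j=0$.

Let $j\ge1$ and $b=1$. After extension by zero, we have to prove
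\[
\Bigl|\int_S\ba\cdot(v,\al u)\,dx\Bigr|\lesssim j^4\qquad\text{for }\|u\|_V,\|v\|_V\le1 .
\]
Apply Lemma \ref{lem:steps} to $u$ and $v$ with $n_0=2j$. The remainders are $O(k^{-1})$ in $L^2(S)$, so they contribute $O(1)$. There are $O(j^2)$ pairs of step waves. It is therefore enough to prove the bound $Cj^{3/2}$ when $u,v$ are step waves of size at most one and of order at most $2j$.

Let $J=(J^0,\bJ)=J(v,u)$, extended by zero outside $S$. For $\tau=\pm|\xi|$ put
\[
\tilde J(\xi)=\int\exp\bigl(i\xi\cdot\bx+i\tau t\bigr)J(x)\,dx .
\]
Let $\tilde\bJ^\perp$ be the part of $\tilde\bJ$ orthogonal to $\xi$. Let $\chi\ge0$ be a smooth radial cut-off, supported away from the origin and equal to one on $\frac12\le|\xi|\le2$. Since $\ba$ is divergence-free, the Cauchy-Schwarz inequality reduces the problem to
\begin{equation}\label{eq:TT}\tag{A.1}
\int\chi(\xi/k)\,|\tilde\bJ^\perp(\xi)|^2\,\frac{d\xi}{|\xi|}\lesssim j^3 .
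\end{equation}

Let $t_i$ and $f_i$ be the nodes and the coefficients of the step wave of higher order, with $f_i=0$ outside their range. On $[t_i,t_{i+1})$ the current $J$ is conserved and $\|J^0(t)\|_{L^1}\le\|f_i\|_{L^2}$. Therefore
\[
\partial_\mu J^\mu=\sum_i\delta(t-t_i)\varrho_i(\bx),\qquad\|\varrho_i\|_{L^1}\le\|f_{i-1}\|_{L^2}+\|f_i\|_{L^2}.
\]
Taking Fourier transforms gives $\xi\cdot\tilde\bJ/|\xi|=\mp\tilde J^0+d$, where
\[
d(\xi)=\frac i{|\xi|}\sum_i\int\exp\bigl(i\xi\cdot\bx+i\tau t_i\bigr)\varrho_i(\bx)\,d\bx .
\]
Consequently
\[
|\tilde\bJ^\perp|^2\le-\tilde J\cdot\overline{\tilde J}\pm2\RE(\tilde J^0\bar d).
\]

For $p=1,2$ put $\Gamma_p(x)=\int\chi(\xi/k)\exp(i\xi\cdot\bx+i\tau t)|\xi|^{-p}d\xi$. With $r=|\bx|$, polar coordinates and integration by parts give
\begin{equation}\label{eq:Gamma}\tag{A.2}
|\Gamma_p(x)|\lesssim k^{3-p}(1+kr)^{-1}\bigl(1+k\bigl||t|-r\bigr|\bigr)^{-2}.
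\end{equation}

\emph{The term containing $d$.} By \eqref{eq:Gamma}, $\|\Gamma_2(t)\|_{L^\infty}\lesssim k/(1+k|t|)$. So this term contributes to \eqref{eq:TT} at most
\[
C\sum_{i,i'}\|\varrho_i\|_{L^1}\|f_{i'}\|_{L^2}\int_{t_{i'}}^{t_{i'+1}}\frac{k\,dt}{1+k|t-t_i|}.
\]
The integral is $O(j)$ if $|i-i'|\le1$, and $O(|i-i'|^{-1})$ otherwise. There are at most $4^j+1$ nodes, so Schur's test bounds the sum by $Cj$.

\emph{The main term.} Since $\overline{J(v,u)}=J(u,v)$, inequality \eqref{eq:fierz} shows that its contribution is at most
\begin{equation}\label{eq:main}\tag{A.3}
\sum_{w,w'\in\{u,v\}}\int_S\int_S|\Gamma_1(x-y)|\,J[w](x)\cdot J[w'](y)\,dx\,dy .
\end{equation}
Take $\ell=1/k$. As a function of $t$, $G_\ell(t,\bx)$ is supported in $[r,r+\ell]$ and has integral at least $1/(r+\ell)$. By \eqref{eq:Gamma}, for $|t|\le T$,
\[
|\Gamma_1(t,\bx)|\lesssim1+\int_{-3T}^{3T}\frac k{(1+k|s|)^2}\bigl(G_\ell(t-s,\bx)+G_\ell(-t-s,-\bx)\bigr)\,ds,
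\]
where the constant $1$ accounts for the region $r>2T$.

Insert this bound into \eqref{eq:main}. All integrands are nonnegative, so we may remove the time cut-offs from the pieces of $w$ and $w'$. A time translate of a free wave is a free wave. Hence, for each $s$, Proposition \ref{prop:free} applies on a time interval of length at most $7T$, and gives the bound $CL_\ell^3\lesssim j^3$. Integration in $s$ proves \eqref{eq:TT}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Abenda} S. Abenda, \emph{Solitary waves for Maxwell-Dirac and Coulomb-Dirac models}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{68} (1998), 229--244.

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{AQ} H. Ammari and J. Qiu, \emph{The concentration conjecture for Dirac-Coulomb operators}, arXiv:2610.28193 (2026).

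\bibitem{Bournaveas} N. Bournaveas, \emph{Local existence for the Maxwell-Dirac equations in three space dimensions}, Comm. Partial Differential Equations \textbf{21} (1996), 693--720.

\bibitem{Chadam} J. M. Chadam, \emph{Global solutions of the Cauchy problem for the (classical) coupled Maxwell-Dirac equations in one space dimension}, J. Funct. Anal. \textbf{13} (1973), 173--184.

\bibitem{CS} A. Comech and D. Stuart, \emph{Small amplitude solitary waves in the Dirac-Maxwell system}, Commun. Pure Appl. Anal. \textbf{17} (2018), 1349--1370.

\bibitem{DFS} P. D'Ancona, D. Foschi, and S. Selberg, \emph{Null structure and almost optimal local well-posedness of the Maxwell-Dirac system}, Amer. J. Math. \textbf{132} (2010), 771--839.

\bibitem{DS} P. D'Ancona and S. Selberg, \emph{Global well-posedness of the Maxwell-Dirac system in two space dimensions}, J. Funct. Anal. \textbf{260} (2011), 2300--2365.

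\bibitem{EGS} M. J. Esteban, V. Georgiev, and \'E. S\'er\'e, \emph{Stationary solutions of the Maxwell-Dirac and the Klein-Gordon-Dirac equations}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 265--281.

\bibitem{Feynman} R. P. Feynman, \emph{A relativistic cut-off for classical electrodynamics}, Phys. Rev. \textbf{74} (1948), 939--946.

\bibitem{FST} M. Flato, J. C. H. Simon, and E. Taflin, \emph{Asymptotic completeness, global existence and the infrared problem for the Maxwell-Dirac equations}, Mem. Amer. Math. Soc. \textbf{127} (1997), no. 606.

\bibitem{GO} C. Gavrus and S.-J. Oh, \emph{Global well-posedness of high dimensional Maxwell-Dirac for small critical data}, Mem. Amer. Math. Soc. \textbf{264} (2020), no. 1279.

\bibitem{Georgiev} V. Georgiev, \emph{Small amplitude solutions of the Maxwell-Dirac equations}, Indiana Univ. Math. J. \textbf{40} (1991), 845--883.

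\bibitem{Gross} L. Gross, \emph{The Cauchy problem for the coupled Maxwell and Dirac equations}, Comm. Pure Appl. Math. \textbf{19} (1966), 1--15.

\bibitem{HHK} M. Hadac, S. Herr, and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{HIS} S. Herr, M. Ifrim, and M. Spitz, \emph{Global dynamics for the 3D Maxwell-Dirac system}, S\'eminaire Laurent Schwartz, EDP et applications (2024--2025), doi:10.5802/slsedp.182.

\bibitem{KRT} S. Klainerman, I. Rodnianski, and T. Tao, \emph{A physical space approach to wave equation bilinear estimates}, J. Anal. Math. \textbf{87} (2002), 299--336.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{MN} N. Masmoudi and K. Nakanishi, \emph{Uniqueness of finite energy solutions for Maxwell-Dirac and Maxwell-Klein-Gordon equations}, Comm. Math. Phys. \textbf{243} (2003), 123--136.

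\bibitem{McManus} H. McManus, \emph{Classical electrodynamics without singularities}, Proc. Roy. Soc. London Ser. A \textbf{195} (1948), 323--336.

\bibitem{Nolasco} M. Nolasco, \emph{A normalized solitary wave solution of the Maxwell-Dirac equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 1681--1702.

\bibitem{ST} S. Selberg and A. Tesfahun, \emph{Ill-posedness of the Maxwell-Dirac system below charge in space dimension three and lower}, NoDEA Nonlinear Differential Equations Appl. \textbf{28} (2021), Paper No. 42.

\bibitem{Tao} T. Tao, \emph{Global regularity for a logarithmically supercritical hyperdissipative Navier-Stokes equation}, Anal. PDE \textbf{2} (2009), 361--366.

\end{thebibliography}

\end{document}
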